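\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E^+}
\newcommand{\M}{\mathfrak M^+}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathfrak B}

\begin{document}

\begin{center}
{\large\textbf{Symmetric kernels satisfying the domination principle\\ are Green functions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{12pt}

{\footnotesize\textbf{Abstract.} We determine, up to a set of capacity zero, all symmetric lower semicontinuous kernels $\kappa$ on a second-countable locally compact space $X$ that satisfy the domination principle. They are the kernels of the form $\kappa(x,y)=h(x)h(y)G(\pi x,\pi y)$, where $G$ is the Green function of a transient symmetric Hunt process. The formula holds for all $x,y$ outside a single set $N$ of inner capacity zero. No continuity, energy, consistency, or other maximum principle is assumed. We then identify the usual additional hypotheses. The energy principle means that $\pi$ can be taken injective, perfectness that the process can be taken to live on $X$ itself, and Frostman's maximum principle that $h$ can be taken equal to $1$. For perfect kernels, the inner and the outer balayage to an arbitrary set are thereby expressed through hitting distributions, for every measure that does not charge $N$ and whose potential is finite nearly everywhere.

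\smallskip
\emph{Mathematics Subject Classification:} 31C15, 31C25, 60J45.

\emph{Key words:} function kernels; domination, energy, and consistency principles; Green functions; Dirichlet forms; inner and outer balayage.\par}

\section{Introduction and general conventions}

This paper concerns potentials with respect to a symmetric, lower semicontinuous (l.s.c.) kernel $\kappa:X\times X\to[0,\infty]$ on a locally compact space $X$. Balayage for such kernels rests on the domination principle. We ask which kernels satisfy it.

For second-countable $X$, the answer is that, off a set of capacity zero, they are exactly the weighted pull-backs of Green functions of symmetric Hunt processes (Theorem~\ref{th1}). Each of the other standard hypotheses of the theory corresponds to a simple property of this representation (Theorem~\ref{th2}). As an application we obtain a formula for inner and outer balayage to arbitrary sets, together with Cartan's description \cite{Ca} of swept measures by means of regular points (Theorem~\ref{th3}).

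Balayage for the consistent kernels of \cite{F1} was developed by Fuglede \cite{F2} for quasiclosed sets, and by Zorii \cite{Z1,Z2} for arbitrary sets and measures of finite energy. Problem~7.1 in \cite{Z2} asks what further assumptions allow measures of infinite energy. In \cite{Z3,Z4}, Ugaheri's maximum principle is added, and the measure is bounded, with potential bounded on the set and continuous on its compact subsets. The swept measure then has finite energy. Outer balayage is constructed in \cite{Z4} for Borel sets, and integral representations are obtained in \cite{Z5} under further conditions. The examples listed in \cite{Z4} are Riesz and Green kernels. We show that every kernel admitted there is, on a second-countable space, a weighted Green function.

The connection between domination and Markov processes is classical in other settings. See Choquet and Deny \cite{CD} for finite sets, Hunt \cite{H} for operators on continuous functions, and Beurling and Deny \cite{BD,De} for regular functional spaces. A representation of the form $h(x)h(y)G(x,y)$ was obtained by Eisenbaum and Kaspi \cite{EK} for finite continuous covariances of Gaussian processes with infinitely divisible squares. Our proof borrows Hunt's construction of a resolvent, the contraction principle of Beurling and Deny, Fukushima's regular representation \cite{Fk}, and division by a potential (cf.\ \cite{MR}).

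These tools describe an operator up to the null sets of one measure. Two further steps are needed for a kernel that is merely l.s.c. First, a single process must serve all measures of finite energy, however singular (Lemma~\ref{l-calc}). Second, the kernel must be identified at every pair of points outside one exceptional set (Steps~4 and~5 in Section~\ref{s-p1}). Example~\ref{ex2} shows that the energy space alone cannot give this.

\subsection{General conventions}\label{s-conv}
Throughout, $X$ is locally compact, Hausdorff and second-countable, and $\kappa$ is symmetric and l.s.c., with $\kappa(x,x)>0$ for all $x$. (Under the domination principle, $\kappa(x,x)=0$ forces $\kappa(x,\cdot)\equiv0$, and the closed set of such points can be discarded.) Let $\M$ be the cone of positive Radon measures, $\varepsilon_x$ the unit mass at $x$, and $C_0$ the class of continuous functions of compact support. Put
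\[
U^\mu=\int\kappa(\cdot,y)\,d\mu(y),\qquad I(\mu,\nu)=\int U^\mu\,d\nu,\qquad \|\mu\|^2=I(\mu,\mu),
\]
and $\E=\{\mu\in\M:\|\mu\|<\infty\}$. Every measure below is a countable sum of finite ones, so Tonelli's theorem applies.

Each point has a neighborhood $O$ with $\inf_{O\times O}\kappa>0$. Hence a Borel measure of finite energy is Radon, and $U^\mu>0$ on the support of $\mu$.

A Borel set is called \emph{null} if no $\mu\in\E$ charges it, that is, if its inner capacity is zero. We assume that $X$ is not null. A property holds \emph{nearly everywhere} (n.e.) on a set if all compact subsets of the exceptional set are null. For each compact $K$ there is $\gamma_K\in\E$, supported by $K$, such that
\begin{equation}\label{cap}
U^{\gamma_K}\geqslant1\ \text{n.e.\ on }K,\qquad U^{\gamma_K}\leqslant1\ \ \gamma_K\text{-a.e.}
\end{equation}
(see \cite[Section~2]{F1}).

We say that $\kappa$ satisfies the \emph{domination principle off a null set $N_0$} if, for $\mu\in\E$ and $\nu\in\M$ with $\nu(N_0)=0$,
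\begin{equation}\label{dom}
U^\mu\leqslant U^\nu\ \ \mu\text{-a.e.}\quad\Longrightarrow\quad U^\mu\leqslant U^\nu\ \text{on }X\setminus N_0 .
\end{equation}
The usual domination principle, as in \cite{Z4}, is the case $N_0=\varnothing$.

The \emph{energy principle} means that $\kappa$ is strictly positive definite. The kernel is \emph{perfect} if, in addition, $\E$ is complete in the \emph{strong} metric $\|\mu-\nu\|$, and strong convergence in $\E$ implies vague convergence. \emph{Ugaheri's maximum principle} with constant $c\geqslant1$ holds n.e.\ if, for $\mu\in\E$, the inequality $U^\mu\leqslant1$ $\mu$-a.e.\ implies $U^\mu\leqslant c$ n.e. For $c=1$ this is \emph{Frostman's maximum principle}. None of these principles is assumed unless stated.

\section{Green representations and balayage}

\subsection{Green representations}\label{s-green}
We use the terminology of \cite{FOT}. Let $Y$ be a locally compact separable metric space, $m$ a Radon measure of full support, $(\D,\F)$ a regular symmetric Dirichlet form on $L^2(Y,m)$, and $Z$ the associated Hunt process. Write
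\[
Rf(y)=\mathbb E_y\int_0^\infty f(Z_t)\,dt .
\]
Let $S\subset Y$ be a Borel set whose complement is \emph{properly exceptional}: it is $m$-negligible, and neither the process started in $S$ nor its left limits ever visit it.

We call $Z$, restricted to $S$, a \emph{Green process} if the following two conditions hold.
\begin{itemize}
\item It is transient: $Rf_0\leqslant1$ on $S$ for some $m$-integrable Borel function $f_0>0$.
\item It has a \emph{Green function}: a symmetric Borel function $G:S\times S\to[0,\infty]$, excessive in each variable, such that $R(y,dz)=G(y,z)\,m(dz)$ for all $y\in S$.
\end{itemize}

\begin{definition}
A \emph{Green representation} of $\kappa$ consists of a null set $N$, a Green process, and Borel maps $\pi:X\setminus N\to S$ and $h:X\setminus N\to(0,\infty)$ such that
\begin{equation}\label{rep}
\kappa(x,y)=h(x)\,h(y)\,G(\pi x,\pi y)\quad\text{for all }x,y\in X\setminus N .
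\end{equation}
It is \emph{exact} if $\pi$ is a bijection onto $S$, and both $\pi^{-1}:S\to X$ and $h\circ\pi^{-1}$ are finely continuous.
\end{definition}

In an exact representation we identify $S$ with $X\setminus N$. Then $Z$ is a symmetric strong Markov process on $X\setminus N$ whose paths are right-continuous in the topology of $X$.

\begin{theorem}\label{th1}
A kernel satisfies the domination principle off some null set if and only if it has a Green representation.
\end{theorem}

\begin{theorem}\label{th2}
Let $\kappa$ satisfy the domination principle off a null set.
\begin{itemize}
\item[{\rm(a)}] The energy principle holds if and only if $\kappa$ has a Green representation with $\pi$ injective. This occurs if and only if, for some null set $N$, no two of the functions $\kappa(x,\cdot)$, $x\notin N$, are positive multiples of each other on $X\setminus N$.
\item[{\rm(b)}] The kernel is perfect if and only if it has an exact Green representation.
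\item[{\rm(c)}] Ugaheri's maximum principle with constant $c$ holds n.e.\ if and only if $\kappa$ has a Green representation with $1\leqslant h\leqslant c$. The representations in {\rm(a)} and {\rm(b)} can then be chosen with this property.
\end{itemize}
\end{theorem}

\begin{remark}
Thus a perfect kernel satisfying the domination and Frostman maximum principles is itself the Green function of a process on $X\setminus N$. In the other direction, the proofs show that every l.s.c.\ Green function with $S=Y=X$ has these three properties. The last criterion in (a) extends a theorem of Ninomiya \cite{N} on continuous kernels; see also Kishi \cite{K}.
\end{remark}

\subsection{Inner and outer balayage}
In this subsection $\kappa$ is perfect and satisfies the domination principle. Fix an exact representation, with $S=X\setminus N$. Borel sets are capacitable \cite[Theorem~4.5]{F1}, so a set has outer capacity zero if and only if it lies in a null set. The term \emph{quasi-everywhere} (q.e.) refers to such exceptional sets. Put
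\[
\M_N=\{\omega\in\M:\ \omega(N)=0,\ U^\omega<\infty\text{ n.e.}\}\supset\E .
\]
For any Green process and Borel $B\subset S$, write $\sigma_B=\inf\{t>0:Z_t\in B\}$ and
\[
H_B(y,\cdot)=\mathbb P_y(Z_{\sigma_B}\in\cdot\,,\ \sigma_B<\infty),\qquad B^r=\{y\in S:\mathbb P_y(\sigma_B=0)=1\}.
\]

\begin{theorem}\label{th3}
For every $A\subset X$ there is a Borel set $b=b^r\subset S$, containing nearly every point of $A$, with the following properties. For each $\omega\in\M_N$, the measure
\begin{equation}\label{bal}
\omega^A(dz)=\int\frac{h(x)}{h(z)}\,H_b(x,dz)\,d\omega(x)
\end{equation}
belongs to $\M_N$, and $U^{\omega^A}\leqslant U^\omega$ on $S$, with equality on $b$. Within $\M_N$, it is uniquely determined by any one of {\rm(i)--(iii)}.
\begin{itemize}
\item[{\rm(i)}] $\omega^A$ is concentrated on $b$, and $U^{\omega^A}=U^\omega$ n.e.\ on $A$.
\item[{\rm(ii)}] Among all $\nu\in\M_N$ with $U^\nu\geqslant U^\omega$ n.e.\ on $A$, the measure $\omega^A$ has the least potential on $S$.
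\item[{\rm(iii)}] $I(\omega^A,\lambda)=I(\omega,\lambda^A)$ for all $\lambda\in\E$.
\end{itemize}
The same holds with ``n.e.\ on $A$'' replaced by ``q.e.\ on $A$'', for a Borel set $b^*$ containing quasi-every point of $A$ and the corresponding measure $\omega^{*A}$. If $A$ is Borel, then $b^*=b$.
\end{theorem}

\begin{remark}\label{r-agree}
If $\lambda\in\E$, then $\|\lambda^A\|\leqslant\|\lambda\|$. By (ii) and \cite[Theorem~3.1(a)]{Z2}, $\lambda^A$ is the inner balayage of \cite{Z1,Z2}. By (iii), $\omega^A$ agrees with the inner balayage of \cite{Z4} whenever both are defined. Here $\omega$ and $\omega^A$ may both have infinite mass and infinite energy, Ugaheri's principle is not needed, and $A$ is arbitrary also in the outer case.

The theorem does not cover measures that charge $N$. For these, balayage may fail to exist (Example~\ref{ex1}). On homogeneous spaces the restriction disappears (Proposition~\ref{p-hom}).
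\end{remark}

\section{Proofs of Theorems~\ref{th1} and \ref{th2}}

We first state the standard facts to be used; see \cite[Chapters~2 and 4, Appendix~A.2]{FOT}, \cite[Chapters~2 and 3, Appendix~A]{CF}, and \cite{BG}. Let the form of Section~\ref{s-green} be transient, with extended space $\F_e$. Let $\mathcal S$ be the cone of Radon measures $\lambda$ on $Y$ having a \emph{potential} $w\in\F_e$, that is,
\begin{equation}\label{S0}
\D(w,f)=\int f\,d\lambda\quad\text{for all }f\in\F\cap C_0(Y).
\end{equation}

\begin{itemize}
\item[(P1)] A measure in $\mathcal S$ is determined by its potential, these potentials form a closed cone in $\F_e$, and \eqref{S0} extends to quasi-continuous $f\in\F_e$. An analytic set has zero $\D$-capacity if and only if no measure in $\mathcal S$ charges it. A set of zero $\D$-capacity lies in a Borel properly exceptional set. An excessive function vanishing $m$-a.e.\ vanishes off a set of zero $\D$-capacity. If $R(y,\cdot)\ll m$ for all $y\in S$, a Green function exists.
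\end{itemize}
For a Green process, write $G\lambda=\int G(\cdot,z)\,d\lambda(z)$; this function is excessive.
\begin{itemize}
\item[(P2)] Excessive functions are Borel and finely continuous, hence a.s.\ right-continuous along paths. Two of them that agree $m$-a.e.\ are identical. If $G\lambda=G\lambda'<\infty$ $m$-a.e., then $\lambda=\lambda'$.
\item[(P3)] A measure $\lambda$ on $S$ belongs to $\mathcal S$ if and only if $\int G\lambda\,d\lambda<\infty$. Then $G\lambda$ is a quasi-continuous version of its potential.
\item[(P4)] A Borel set $B\subset S$ has zero $\D$-capacity if and only if it is \emph{polar}, i.e.\ a.s.\ never hit. It is finely closed if and only if $B^r\subset B$. The set $B\setminus B^r$ is polar, $\sigma_B=\sigma_{B^r}$ a.s., and $H_B$ is a Borel kernel carried by $B^r$. For excessive $v$, the function $H_Bv$ is excessive, is at most $v$, and increases with $B$. For a finite measure $\lambda$ there are compact $K_n\subset B$ with $\sigma_{K_n}\downarrow\sigma_B$ $\mathbb P_\lambda$-a.s.
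\item[(P5)] Hunt's switching identity holds: $G(\lambda H_B)=H_B(G\lambda)$ on $S$.
\end{itemize}
To see that (P5) holds at every point, note that $\int H_B(x,dz)G(z,y)$ is excessive in each of $x,y$. It is symmetric $m\otimes m$-a.e.\ because $H_B$ is an orthogonal projection in $\F_e$, and hence it is symmetric everywhere by (P2).

\begin{lemma}\label{l-ext}
For a Green process, let $\mathfrak F$ be a nonempty family of Borel subsets of $S$, stable under countable intersections {\rm(}resp.\ unions{\rm)}. Then there is $B\in\mathfrak F$ such that $B^r\subset C^r$ {\rm(}resp.\ $B^r\supset C^r${\rm)} for all $C\in\mathfrak F$.
\end{lemma}

\begin{proof}
Put $u=Rf_0$. Since $(u-H_Bu)(y)=\mathbb E_y\int_0^{\sigma_B}f_0(Z_t)\,dt$, we have
\begin{equation}\label{base}
B^r=\{H_Bu=u\}.
\end{equation}
In particular, $B^r$ is Borel. The bounded increasing set function $B\mapsto\int f_0H_Bu\,dm$ attains its infimum over $\mathfrak F$ at the intersection $B$ of a minimizing sequence. For $C\in\mathfrak F$ we get $H_{B\cap C}u=H_Bu$ $m$-a.e., hence everywhere. Thus $B^r=(B\cap C)^r\subset C^r$. For unions, take the supremum instead.
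\end{proof}

\begin{lemma}\label{l-app}
Let $B\subset S$ be Borel, and let $\lambda\in\mathcal S$ be finite and concentrated on $B^r$. Then $\lambda$ is the limit in energy of measures $\lambda_n\in\mathcal S$ concentrated on $B$, with $\lambda_n(S)\leqslant\lambda(S)$.
\end{lemma}

\begin{proof}
Take compact $K_n\subset B$ with $\sigma_{K_n}\downarrow0$ $\mathbb P_\lambda$-a.s., and put $\lambda_n=\lambda H_{K_n}$. Since $G\lambda_n\leqslant G\lambda$, we have $\lambda_n\in\mathcal S$, and the energy of $\lambda-\lambda_n$ is at most
\[
\int G\lambda\,d\lambda-\mathbb E_\lambda\,G\lambda(Z_{\sigma_{K_n}}).
\]
This tends to $0$ by right-continuity and Fatou's lemma.
\end{proof}

\subsection{The energy space}\label{s-en}
In this subsection we assume \eqref{dom}.

First, $\E$ is a convex cone. Indeed, for $\mu,\nu\in\E$, let $\mu_1$ be the restriction of $\mu$ to $\{U^\mu\leqslant U^\nu\}$. By \eqref{dom}, $I(\mu_1,\nu)\leqslant\|\nu\|^2$, and plainly $I(\mu-\mu_1,\nu)\leqslant\|\mu\|^2$. Thus $I(\mu,\nu)<\infty$.

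Call an l.s.c.\ function $h\geqslant0$ \emph{dominating} if, for $\mu,\nu\in\E$ and $a\geqslant0$,
\[
U^\mu\leqslant U^\nu+ah\ \ \mu\text{-a.e.}\quad\Longrightarrow\quad U^\mu\leqslant U^\nu+ah\ \text{ n.e.}
\]
By \eqref{dom}, the potential of any measure in $\E$ is dominating.

\begin{lemma}\label{l-res}
Let $h$ be dominating. Let $\tau\in\E$ satisfy $\int h\,d\tau<\infty$ and $U^\tau\leqslant Ch$ $\tau$-a.e. Then
\[
V_\tau f=U^{f\tau}/h
\]
defines a nonnegative self-adjoint operator on $L^2(h\tau)$ of norm at most $C$. On $\F_\tau=\operatorname{Ran}V_\tau^{1/2}$ put $\D_\tau(f)=\|V_\tau^{-1/2}f\|_2^2$, the inverse taking values in $(\ker V_\tau)^\perp$. If $\Phi:\mathbb R^d\to\mathbb R$ satisfies $\Phi(0)=0$ and $|\Phi(s)-\Phi(t)|\leqslant L\sum|s_i-t_i|$, then for $f_1,\dots,f_d\in\F_\tau$ we have $\Phi(f_1,\dots,f_d)\in\F_\tau$ and
\begin{equation}\label{lip}
\D_\tau\bigl(\Phi(f_1,\dots,f_d)\bigr)^{1/2}\leqslant L\sum\D_\tau(f_i)^{1/2}.
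\end{equation}
\end{lemma}

\begin{proof}
We have $0<h<\infty$ $\tau$-a.e. Write $V=V_\tau$, and let $(\cdot,\cdot)$ be the inner product of $L^2(h\tau)$. The operator $V$ preserves positivity, $V1\leqslant C$, and $(Vf,g)=I(f\tau,g\tau)$. Hence it is self-adjoint, of norm at most $C$.

Let $p>0$, $f\in L^\infty$, and $g=f+pVf$. If $g\leqslant a$ with $a\geqslant0$, then $pVf\leqslant a$ on $\{f>0\}$, that is,
\[
U^{f^+\tau}\leqslant U^{f^-\tau}+(a/p)h\quad f^+\tau\text{-a.e.}
\]
Since $h$ is dominating, $pVf\leqslant a$ $\tau$-a.e. Applying this also to $-f$ gives $\|f\|_\infty\leqslant2\|g\|_\infty$. By the method of continuity, $1+pV$ is invertible on $L^\infty$ for every $p\geqslant0$.

The same argument shows that the symmetric operator $P_p=pV(1+pV)^{-1}$ preserves the inequalities $0\leqslant g\leqslant1$. It therefore extends to a contraction of $L^2$, and $1-P_p$ is a bounded inverse of $1+pV$ on $L^2$. So $V$ has no negative spectrum.

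By the spectral theorem, as $p\to\infty$,
\[
p(f-P_pf,f)=\bigl((p^{-1}+V)^{-1}f,f\bigr)
\]
increases to $\D_\tau(f)$ if $f\in\F_\tau$, and to $\infty$ otherwise. If $f=\sum a_i1_{C_i}$ for a finite partition $(C_i)$, then
\[
(f-P_pf,f)=\tfrac12\sum_{i,j}(a_i-a_j)^2(P_p1_{C_i},1_{C_j})+\sum_ia_i^2(1-P_p1,1_{C_i}).
\]
All coefficients are nonnegative. Minkowski's inequality gives \eqref{lip} for these bounded forms, first for simple functions and then on $L^2$. Now let $p\to\infty$.
\end{proof}

Taking $\tau=\mu+\nu$ and $h=U^\tau$, we see that $\mu-\nu$ has nonnegative energy for all $\mu,\nu\in\E$. Let $(\mathcal H,\langle\cdot,\cdot\rangle)$ be the Hilbert space obtained from $\E-\E$ by factoring out the elements of zero energy and completing.

\emph{Every subset of $\E$ is strongly separable.} Indeed, the topology generated by the vague topology and the function $\mu\mapsto\|\mu\|$ is separable and metrizable. It is finer than the strong topology, because $I(\cdot,\mu)$ is vaguely l.s.c.\ and
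\[
\|\nu-\mu\|^2=\|\nu\|^2+\|\mu\|^2-2I(\nu,\mu).
\]

If $(\nu_j)$ is dense in $\E$, the set where all $U^{\nu_j}$ vanish is null, since a measure in $\E$ concentrated on it is orthogonal to $\mathcal H$. If moreover $a_j>0$ and $\sum a_j\|\nu_j\|<\infty$, then $\sum a_jU^{\nu_j}$ is dominating, and it is positive and finite n.e.

\emph{From now on, fix any dominating $h$ with $0<h<\infty$ n.e.} Put
\[
\B=\Bigl\{\mu\in\E:\ \int h\,d\mu<\infty,\ \ U^\mu\leqslant Ch\text{ n.e.\ for some }C\Bigr\}.
\]
This is a convex cone, stable under restriction to Borel sets. Let compact sets $K_j$ exhaust $X$. For $\mu\in\E$, the restrictions of $\mu$ to $K_j\cap\{h\leqslant j,\ U^\mu\leqslant jh\}$ belong to $\B$, increase to $\mu$, and converge to $\mu$ strongly. Hence $\B$ is dense in $\E$, and a Borel set charged by no measure in $\B$ is null.

Choose a dense sequence $(\mu_j)\subset\B$, with $U^{\mu_j}\leqslant C_jh$ n.e. Choose $c_j>0$ so small that
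\[
\rho=\sum c_j\mu_j\quad\text{satisfies}\quad\int h\,d\rho<\infty,\qquad U^\rho\leqslant h\ \text{ n.e.}
\]
Then $\rho\in\B$. Off a null set $N_1\supset N_0$ we have $0<h<\infty$, and
\[
\pi(x)=\bigl(U^{\mu_j}(x)/h(x)\bigr)_{j\geqslant1}
\]
defines a Borel map into $Q\setminus\{0\}$, where $Q=\prod_j[0,C_j]$. Let $\mathcal L$ be the algebra of functions on $Q$ that are Lipschitz functions of finitely many coordinates and vanish at $0$.

For $\tau\in\B$ with $\tau\geqslant\rho$, let $T_\tau:\mathcal H\to L^2(h\tau)$ be the adjoint of the bounded operator $J:g\mapsto g\tau$. Thus
\begin{equation}\label{trace}
\langle w,\mu\rangle=\int(T_\tau w)\,h\,d\mu\qquad(w\in\mathcal H,\ 0\leqslant\mu\leqslant\tau).
\end{equation}
In particular, $T_\tau\nu=U^\nu/h$ for $\nu\in\E$, and $T_\tau w=T_\rho w$ $\rho$-a.e.

\begin{lemma}\label{l-calc}
Let $\tau$ range over the measures in $\B$ with $\tau\geqslant\rho$.
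\begin{itemize}
\item[{\rm(i)}] $T_\tau$ is an isometry of $\mathcal H$ onto $(\F_\tau,\D_\tau)$.
\item[{\rm(ii)}] For each $\Phi\in\mathcal L$ there is $w_\Phi\in\mathcal H$, independent of $\tau$, with $T_\tau w_\Phi=\Phi\circ\pi$.
\item[{\rm(iii)}] If $|T_\rho w|\leqslant\delta$ $\rho$-a.e., then $|T_\tau w|\leqslant\delta$ $\tau$-a.e.
\end{itemize}
\end{lemma}

\begin{proof}
We have $J^*J=V_\tau$, and the range of $J$ is dense because it contains all $\mu_j$. The polar decomposition of $J$ gives (i).

The coordinates of $\pi$ are the functions $T_\tau\mu_j$. By \eqref{lip} and (i), $\Phi\circ\pi=T_\tau w$ for some $w\in\mathcal H$. Then $T_\rho w=\Phi\circ\pi$. Since $T_\rho$ is injective, $w$ does not depend on $\tau$. This proves (ii).

Likewise, the truncation of $T_\tau w$ at $\pm\delta$ equals $T_\tau w'$ for some $w'$. Under the hypothesis of (iii), $T_\rho w'=T_\rho w$, so $w'=w$.
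\end{proof}

\subsection{Proof of Theorem~\ref{th1}}\label{s-p1}
Whenever $\pi$ and $h$ are given, we write $\mu^\sharp=\pi_*(h\mu)$ for the image of $h\mu$ under $\pi$.

\smallskip
\emph{Sufficiency.} Assume \eqref{rep}. For $\nu(N)=0$ we have $U^\nu=h\cdot(G\nu^\sharp)\circ\pi$ off $N$. Let $\mu\in\E$, so that $\mu^\sharp\in\mathcal S$ by (P3). Let $v$ be excessive with $G\mu^\sharp\leqslant v$ $\mu^\sharp$-a.e. The set $B=\{G\mu^\sharp\leqslant v\}$ is finely closed, and $\mu^\sharp$ is concentrated on $B^r$ by (P4). Thus $\mu^\sharp H_B=\mu^\sharp$, and (P5) gives
\begin{equation}\label{MF}
G\mu^\sharp=H_BG\mu^\sharp\leqslant H_Bv\leqslant v\quad\text{on }S.
\end{equation}
With $v=G\nu^\sharp$, this is \eqref{dom} for $N_0=N$.

\smallskip
\emph{Necessity.} Assume \eqref{dom}, and keep the notation of Section~\ref{s-en}.

\smallskip
\emph{Step 1. A regular Dirichlet form.} Put $m=\rho^\sharp$ and $Y=\operatorname{Supp}(m)\setminus\{0\}\subset Q$. Then $Y$ is locally compact and $m$ is a finite measure of full support on $Y$.

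The open set $Q\setminus(Y\cup\{0\})$ is a countable union of sets $\{\Phi\ne0\}$, where $\Phi\in\mathcal L$ vanishes on $Y$. For such $\Phi$ we have $T_\rho w_\Phi=0$, so $w_\Phi=0$, and $\Phi\circ\pi=0$ n.e.\ by Lemma~\ref{l-calc}(ii). Hence $\pi(x)\in Y$ for nearly every $x$.

The map $f\mapsto f\circ\pi$ identifies $L^2(Y,m)$ with a closed subspace of $L^2(h\rho)$. This subspace contains all $T_\rho\mu_j$, and hence $\F_\rho$. So $(\D_\rho,\F_\rho)$ defines a closed form $(\D,\F)$ on $L^2(Y,m)$. It is Markovian by \eqref{lip}, and $\D(f)\geqslant\|f\|_2^2$ since $\|V_\rho\|\leqslant1$.

The algebra $\mathcal L$ lies in $\F$, and it is dense in $\F$ because it contains the coordinates. By the Stone--Weierstrass theorem, it is uniformly dense in the continuous functions on $Y$ vanishing at infinity. For $\Phi\in\mathcal L$, the functions $\Phi-((-\delta)\vee\Phi)\wedge\delta$ have compact support in $Y$, and tend to $\Phi$ uniformly and in $\F$ as $\delta\downarrow0$ \cite[Theorem~1.4.2]{FOT}. Thus $(\D,\F)$ is a regular transient Dirichlet form, with $\F_e=\F$.

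Let $Z$ be its Hunt process. The Green operator of the form is $V_\rho$, so for bounded Borel $g$,
\begin{equation}\label{RV}
(Rg)\circ\pi=V_\rho(g\circ\pi)\quad\rho\text{-a.e.}
\end{equation}

\smallskip
\emph{Step 2. The Green function.} Apply \eqref{RV} to the indicators of a countable generating algebra. For $\rho$-a.e.\ $x$, we find that $R(\pi x,\cdot)$ is the image under $\pi$ of $h(x)^{-1}\kappa(x,\cdot)\rho$. This image is absolutely continuous with respect to $m$. By Lusin's theorem applied to $\pi$, it follows that $R(y,\cdot)\ll m$ for all $y$ outside an $m$-negligible Borel set $D$.

By (P1), $R1_D=0$ on the complement $S$ of a Borel properly exceptional set. If $m(C)=0$, the excessive function $R1_C$ vanishes off $D$. Denoting the resolvent of $Z$ by $(R_p)$, we obtain
\[
R1_C(y)=\lim_{p\to\infty}pR_pR1_C(y)=0\qquad(y\in S).
\]
Hence a Green function $G$ exists on $S$. Also $R1\leqslant1$ $m$-a.e., and therefore on $S$. So $Z$ is a Green process, with $f_0=1$.

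Since $R1$ is bounded, for every excessive $v$ there are bounded $f_n\geqslant0$ such that
\begin{equation}\label{approx}
Rf_n\uparrow v\quad\text{on }S.
\end{equation}
One may take $f_n=n(v_n-nR_nv_n)$ with $v_n=v\wedge n$, for which $Rf_n=nR_nv_n$.

\smallskip
\emph{Step 3. Energies.} Let $\mu\in\B$, $\tau=\rho+\mu$, and $f\in\F\cap C_0(Y)$. Write $f\circ\pi=T_\rho w$. Given $\delta>0$, choose $\Phi\in\mathcal L$ with $|f-\Phi|\leqslant\delta$ on $Y$. Lemma~\ref{l-calc}(ii),(iii), applied to $w-w_\Phi$, gives $|T_\tau w-f\circ\pi|\leqslant2\delta$ $\tau$-a.e. Hence $T_\tau w=f\circ\pi$, and by \eqref{trace},
\[
\int f\,d\mu^\sharp=\langle w,\mu\rangle=\D(f,T_\rho\mu).
\]
Thus $\mu^\sharp\in\mathcal S$, with potential $T_\rho\mu$. In particular, \emph{the preimage under $\pi$ of a Borel set of zero $\D$-capacity is null}.

By (P1) and (P3), $I(\mu,\nu)=\int G\nu^\sharp\,d\mu^\sharp$ for all $\mu,\nu\in\B$. Varying $\mu$, we conclude that
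\begin{equation}\label{pot}
U^\nu/h=(G\nu^\sharp)\circ\pi\quad\text{n.e., for each }\nu\in\B.
\end{equation}
Put $k(x,y)=\kappa(x,y)/(h(x)h(y))$. Apply \eqref{pot} to the restrictions of $\rho$ to the sets of a countable generating algebra. This yields a null set $N_2\supset N_1$ such that, for every $x\notin N_2$, we have $\pi x\in S$ and
\begin{equation}\label{ae}
k(x,z)=G(\pi x,\pi z)\quad\text{for $\rho$-a.e.\ }z.
\end{equation}

\smallskip
\emph{Step 4. The inequality $G(\pi x,\pi y)\leqslant k(x,y)$.} Fix $y\notin N_2$. Take $f_n$ as in \eqref{approx} for $v=G(\cdot,\pi y)$, and put $\nu_n=(f_n\circ\pi)\rho\in\B$. By \eqref{ae},
\[
U^{\nu_n}(x)=h(x)\,Rf_n(\pi x)\uparrow h(x)\,G(\pi x,\pi y)\quad\text{for every }x\notin N_2.
\]
By \eqref{ae} at the point $y$, the limit equals $\kappa(x,y)/h(y)$ for $\rho$-a.e.\ $x$. So \eqref{dom} applies to $\nu_n$ and $\varepsilon_y/h(y)$, and gives $U^{\nu_n}\leqslant\kappa(\cdot,y)/h(y)$ off $N_0$. Letting $n\to\infty$ proves the inequality for all $x,y\notin N_2$.

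\smallskip
\emph{Step 5. The opposite inequality.} Let $\mathfrak W$ be the countable family of sets $(O\cap\{h<q\})\setminus N_2$, where $O$ belongs to a countable base of $X$ and $q$ is rational. For $W\in\mathfrak W$, apply Lemma~\ref{l-ext} to the family of Borel sets $C\subset S$ such that $\pi x\in C$ n.e.\ on $W$. This family is stable under countable intersections. Let $B_W$ be the resulting set.

As $B_W\setminus B_W^r$ is polar, Step~3 shows that
\[
N=N_2\cup\bigcup_{W\in\mathfrak W}\bigl(W\setminus\pi^{-1}(B_W^r)\bigr)
\]
is null. For every excessive $v$ and every constant $a$,
\begin{equation}\label{upg}
v\circ\pi\geqslant a\ \text{ n.e.\ on }W\quad\Longrightarrow\quad v\circ\pi\geqslant a\ \text{ on }W\setminus N.
\end{equation}
Indeed, $C=\{v\geqslant a\}$ is then a finely closed member of the family, so $B_W^r\subset C^r\subset C$.

Now let $x,y\notin N$ and $0<a<k(x,y)$. Choose rationals $q>h(x)$ and $q'>h(y)$ with $\kappa(x,y)>aqq'$. Since $\kappa$ is l.s.c., there are $W,W'\in\mathfrak W$ with $x\in W$, $y\in W'$, and $k>a$ on $W\times W'$.

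Let $\nu\in\B$ be concentrated on $W'$. By \eqref{pot}, $(G\nu^\sharp)\circ\pi\geqslant a\int h\,d\nu$ n.e.\ on $W$. By \eqref{upg} this holds at $x$, that is,
\[
\int G(\pi x,\pi z)\,h(z)\,d\nu(z)\geqslant a\int h\,d\nu .
\]
As $\nu$ is arbitrary, $G(\pi x,\pi z)\geqslant a$ for nearly every $z\in W'$. A second use of \eqref{upg}, with $v=G(\pi x,\cdot)$, gives $G(\pi x,\pi y)\geqslant a$. Together with Step~4, this proves \eqref{rep}.\qed

\subsection{Proof of Theorem~\ref{th2}}
In the ``only if'' parts we start from the representation just constructed. We may enlarge $N$ by a null set. We may also delete a Borel properly exceptional set from $S$, adding its preimage to $N$. Neither operation changes $h$.

We use two facts from \cite{Ke} about a Borel map between standard Borel spaces. If it is injective, it sends Borel sets to Borel sets. In any case, it has a universally measurable right inverse on its range.

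\smallskip
(a) Suppose that $\pi$ is injective in some representation. If $\mu,\nu\in\E$ and $\|\mu-\nu\|=0$, then $\mu^\sharp=\nu^\sharp$ by (P1) and (P3), so $\mu=\nu$. Thus the energy principle holds.

Conversely, assume the energy principle. Let $O,O'$ be disjoint members of a countable base, and consider the analytic set $P=\pi(O\setminus N)\cap\pi(O'\setminus N)$. Suppose that $P$ carries a finite nonzero $\lambda\in\mathcal S$. Lifting $\lambda$ by right inverses of $\pi$ and dividing by $h$, we obtain measures $\mu$ on $O\setminus N$ and $\mu'$ on $O'\setminus N$ with $\mu^\sharp=(\mu')^\sharp=\lambda$. By \eqref{rep}, they belong to $\E$ and $\|\mu-\mu'\|=0$, a contradiction.

So $P$ lies in a Borel set of zero $\D$-capacity. Adding the preimages of these countably many sets to $N$ makes $\pi$ injective.

If $\pi x=\pi x'$, then $\kappa(x,\cdot)$ and $\kappa(x',\cdot)$ are proportional off $N$, by \eqref{rep}. This remains so when $N$ is enlarged. Conversely, suppose that they are proportional off some null set. Since $m=\rho^\sharp$, the functions $G\varepsilon_{\pi x}$ and $G\varepsilon_{\pi x'}$ are then proportional $m$-a.e. They are finite $m$-a.e., so $\pi x=\pi x'$ by (P2). Hence the energy principle implies the last condition in (a).

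Finally, let that condition hold with a null set $N'$. We must pass from proportionality off $N$ to proportionality off $N'$, for nearly all points. For $y\in X$, put $s_y=\kappa(\cdot,y)/h$. We may take $N\supset N'$, and, as is understood in (a), $N'\supset N_0$. We claim that
\begin{equation}\label{col}
\text{for every $y\notin N_0$, $s_y=v_y\circ\pi$ on $X\setminus N$ with $v_y$ excessive.}
\end{equation}
Let $v_y$ be the supremum of all $Rf$ with $f\geqslant0$ bounded and $(Rf)\circ\pi\leqslant s_y$ off $N_2$. To study it, fix $\tau\in\B$ with $\tau\geqslant\rho$, and solve $g+pV_\tau g=s_y\wedge n$ in $L^\infty(\tau)$, as in Lemma~\ref{l-res}. Both choices of $h$ used in this paper (Section~\ref{s-en} and part (c) below) are potentials or increasing limits of potentials off $N_0$. For these, the following argument applies with $n$ replaced by $nU^\tau/h$, and we make that replacement, writing $s_{y,n}=s_y\wedge(nU^\tau/h)$.

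On $\{g>0\}$ we have $pV_\tau g\leqslant s_{y,n}$. Applying \eqref{dom} to each of the two potentials in the minimum gives $pV_\tau g\leqslant s_{y,n}$ off $N_1$. Hence $g\geqslant0$. Moreover, $\int gU^\tau\,d\tau=(V_\tau g,1)=O(1/p)$, so $pV_\tau g\to s_{y,n}$ in $h\tau$-measure as $p\to\infty$. By \eqref{pot}, $pV_\tau g$ is n.e.\ the composition of an excessive function with $\pi$. By the resolvent equation and (P2), these excessive functions increase with $p$ and $n$. Their limit $v$ is excessive, and $v\circ\pi=s_y$ $\tau$-a.e.

By (P2), $v$ does not depend on $\tau$, so $v\circ\pi=s_y$ n.e. Now \eqref{approx} and \eqref{dom} give $v\circ\pi\leqslant s_y$ off $N_2$, as in Step~4; in particular $v=v_y$. If $x\notin N$ and $s_y(x)>a$, then $s_y>a$ on some $W\in\mathfrak W$ containing $x$, and \eqref{upg} gives $v(\pi x)\geqslant a$. This proves \eqref{col}.

By \eqref{col}, $\pi x=\pi x'$ implies $\kappa(x,\cdot)/h(x)=\kappa(x',\cdot)/h(x')$ off $N_0$, hence off $N'$. So $x=x'$, and $\pi$ is injective.

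\smallskip
(b) Let $\kappa$ be perfect, and make $\pi$ injective by (a).

\emph{Every $\lambda\in\mathcal S$ equals $\mu^\sharp$ for some $\mu\in\E$.} Indeed, take $Rf_n\uparrow G\lambda$ as in \eqref{approx}. The energy of $\lambda-f_nm$ is at most $\int(G\lambda-Rf_n)\,d\lambda$, which tends to $0$. So the measures $(f_n\circ\pi)\rho$ form a strong Cauchy sequence, and its limit $\mu\in\E$ satisfies $\mu^\sharp=\lambda$. It follows that the Borel set $S\setminus\pi(X\setminus N)$ is polar.

Let $F$ be the complement of a member of a countable base, or one of the sets $\{h\leqslant q\}$ and $\{h\geqslant q\}$ with $q>0$ rational. Put $B=\pi(F\setminus N)$. \emph{We claim that $B^r\setminus B$ is polar.}

Otherwise it carries a finite nonzero measure $\mu^\sharp\in\mathcal S$, and $\mu(F)=0$. By Lemma~\ref{l-app}, there are $\nu_n\in\E$, concentrated on $F$, with $\int h\,d\nu_n\leqslant\int h\,d\mu$ and $\nu_n\to\mu$ strongly, hence vaguely. If $F$ is closed, this forces $\mu$ to be concentrated on $F$, a contradiction. Since $h$ is l.s.c., only the case $F=\{h\geqslant q\}$ remains. Then
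\[
q\mu(X)\leqslant\liminf_n q\nu_n(X)\leqslant\int h\,d\mu<\infty,
\]
which is impossible because $h<q$ $\mu$-a.e. This proves the claim.

Delete from $S$ a Borel properly exceptional set containing all these countably many polar sets. Then $\pi$ is bijective and all the sets $B$ are finely closed. So the representation is exact.

Conversely, let an exact representation be given, with $S=X\setminus N$. The energy principle holds by (a). The map $\mu\mapsto h\mu$ is an isometry of $\E$ onto $\mathcal S$, so $\E$ is complete by (P1).

Let $W\subset S$ be Borel and finely open. Put $u=Rf_0$ and $w=u-H_{S\setminus W}u$. By (P3) and (P5), $w$ is a quasi-continuous element of $\F_e$. By \eqref{base} and (P4), $1\wedge jw\uparrow1_W$ off a polar set as $j\to\infty$. Hence $\lambda\mapsto\lambda(W)$ is a supremum of functions continuous in energy on $\mathcal S$. Integrating over level sets, we see that $\lambda\mapsto\int\psi\,d\lambda$ is l.s.c.\ in energy for every finely continuous Borel $\psi\geqslant0$.

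Now let $\nu_n\to\nu$ strongly in $\E$, and let $\varphi\in C_0(X)$ with $0\leqslant\varphi\leqslant1$. Take $\gamma=\gamma_K$ from \eqref{cap}, with $K=\operatorname{Supp}(\varphi)$. Apply the preceding statement to $\varphi/h$ and to $(U^\gamma-\varphi)^+/h$. Their sum is $U^\gamma/h$ n.e., and $I(\gamma,\nu_n)\to I(\gamma,\nu)$. Therefore $\int\varphi\,d\nu_n\to\int\varphi\,d\nu$, and $\kappa$ is perfect.

\smallskip
(c) Suppose that $1\leqslant h\leqslant c$ in some representation, and that $U^\mu\leqslant1$ $\mu$-a.e. Then $G\mu^\sharp\leqslant1$ $\mu^\sharp$-a.e. By \eqref{MF} with $v=1$, we get $U^\mu\leqslant h\leqslant c$ off $N$.

Conversely, assume Ugaheri's principle. Let $\gamma_j$ be the measures \eqref{cap} for an exhaustion of $X$ by compact sets. By \eqref{dom}, their potentials increase off $N_0$. The function $h=\sup_jU^{\gamma_j}$ is l.s.c., and $1\leqslant h\leqslant c$ n.e.

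It is also dominating. Suppose that $U^\mu\leqslant U^\nu+ah$ $\mu$-a.e., and let $a'>a$. The restrictions of $\mu$ to the sets $\{U^\mu\leqslant U^\nu+a'U^{\gamma_j}\}$ increase to $\mu$. By \eqref{dom}, their potentials are at most $U^\nu+a'h$ off $N_0$. Let $j\to\infty$ and then $a'\downarrow a$. The whole construction can thus be carried out with this $h$.\qed

\section{Proof of Theorem~\ref{th3}}

In an exact representation, a Borel subset of $S$ is null if and only if it is polar, by (P1), (P3) and (P4).

Apply Lemma~\ref{l-ext} to the family of sets $C\cap S$, where $C\subset A$ is $\sigma$-compact in $X$. This family is stable under countable unions. Let $B$ be the resulting set, and put $b=B^r$. By (P4), $b^r=b$. We claim that, for every finely closed Borel set $F\subset S$,
\begin{equation}\label{key}
F\text{ contains nearly every point of }A\quad\Longleftrightarrow\quad b\subset F.
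\end{equation}
If the left side holds, then $B\setminus F$ is polar, so $b\subset F^r\subset F$. For the converse, let $K\subset A\setminus b$ be compact. Since $(K\cap S)^r\subset b$, the set $K\cap S$ contains none of its regular points. It is therefore polar, and $K$ is null.

For the outer case, apply Lemma~\ref{l-ext} to the sets $C\cap S$ with $C\supset A$ Borel, a family stable under countable intersections. Let $B^*$ be the resulting set, and put $b^*=(B^*)^r$. Then $A\setminus b^*$ lies in the null set $N\cup(B^*\setminus b^*)$. If $A\setminus F$ lies in a null set $P$, then $b^*\subset((F\cup P)\cap S)^r=F^r\subset F$. So \eqref{key} holds for $b^*$ with ``quasi-every''.

For Borel $A$ the two left sides of \eqref{key} are equivalent, whence $b=b^*$. The rest of the proof uses only \eqref{key} and $b^r=b$, so it covers both cases.

For $\omega\in\M_N$, put $v_\omega=G(h\omega)=U^\omega/h$ on $S$. The Borel measure \eqref{bal} is concentrated on $b$, and by (P5),
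\begin{equation}\label{red}
U^{\omega^A}=h\,H_bv_\omega\quad\text{on }S.
\end{equation}
Thus $U^{\omega^A}\leqslant U^\omega$ on $S$, with equality on $b$.

To see that $\omega^A$ is Radon, let $O$ be open with $\kappa\geqslant a>0$ on $O\times O$. If $O\cap S$ is empty, then $\omega^A(O)=0$. Otherwise $O\cap S$ is a nonempty finely open set, hence not polar. So it contains a point $y$ with $U^\omega(y)<\infty$, and
\[
a\,\omega^A(O)\leqslant U^{\omega^A}(y)\leqslant U^\omega(y)<\infty.
\]
Hence $\omega^A\in\M_N$, and it satisfies (i).

By (P2), two measures in $\M_N$ whose potentials agree n.e.\ are equal. This will give uniqueness in each of (i)--(iii).

Suppose that $\nu\in\M_N$ satisfies (i). Then $v_\nu=v_\omega$ on $b$ by \eqref{key}. Also $\nu^A=\nu$, since $H_b(x,\cdot)=\varepsilon_x$ for $x\in b$. By \eqref{red}, $v_\nu=H_bv_\nu=H_bv_\omega$, so $\nu=\omega^A$.

If $\nu\in\M_N$ and $U^\nu\geqslant U^\omega$ n.e.\ on $A$, then $v_\nu\geqslant v_\omega$ on $b$ by \eqref{key}. Hence $v_\nu\geqslant H_bv_\nu\geqslant H_bv_\omega$, which proves (ii).

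Finally, \eqref{red} and \eqref{bal} give, for $\lambda\in\E$,
\[
I(\omega^A,\lambda)=\int h\,H_bv_\omega\,d\lambda=\int U^\omega\,d\lambda^A .
\]
Any other measure satisfying (iii) has the same mutual energy as $\omega^A$ with every $\lambda\in\E$, and hence the same potential n.e.\qed

\section{Some further properties and examples}

\begin{proposition}\label{p-hom}
Let $\kappa$ be perfect and satisfy the domination principle. Suppose that a second-countable locally compact group acts continuously and transitively on $X$, preserving $\kappa$. Then for every $A\subset X$ and every $\omega\in\M$ with $U^\omega<\infty$ n.e., exactly one measure $\omega^A\in\M$ satisfies Theorem~{\rm\ref{th3}(iii)}. Moreover, $U^{\omega^A}\leqslant U^\omega$ on $X$, with equality n.e.\ on $A$.
\end{proposition}

\begin{proof}
Each translate $gN$ is the exceptional set of an exact representation. By Remark~\ref{r-agree}, the measures $\lambda^A$, $\lambda\in\E$, do not depend on the representation.

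A nonzero $\mu\in\E$ charges no $gN$. By Fubini's theorem, some point lies outside $gN$ for Haar-almost every $g$. By transitivity, every point does. So any given Radon measure vanishes on $gN$ for almost every $g$, and existence follows from Theorem~\ref{th3}.

Two solutions have the same potential n.e., and both vanish on a common $gN$, so they coincide. To get the inequality at a point $x$, choose $g$ with $(\omega+\varepsilon_x)(gN)=0$.
\end{proof}

\begin{example}[The set $N$ cannot be omitted]\label{ex1}
Let $a,a'\in\mathbb R^3$ be distinct, and let $X$ be $\mathbb R^3\setminus\{a,a'\}$ together with an isolated point $o$. Extend the Newtonian kernel by
\[
\kappa(o,y)=\tfrac12|y-a|^{-1}+\tfrac12|y-a'|^{-1},\qquad\kappa(o,o)=\infty .
\]
For a measure $\nu$ on $X$, let $\tilde\nu$ be the measure on $\mathbb R^3$ obtained by splitting the mass at $o$ equally between $a$ and $a'$. Then $U^\nu$ is the Newtonian potential of $\tilde\nu$, its value at $o$ being the mean of the values at $a$ and $a'$. The cone $\E$ is the Newtonian one. Hence $\kappa$ is perfect and satisfies the domination and Frostman maximum principles.

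Let $K$ be a closed ball centered at $a$ with $a'\notin K$, and put $A=K\setminus\{a\}$. Suppose that $\nu\in\M$ satisfies Theorem~\ref{th3}(iii) for $\omega=\varepsilon_o$. Then $\tilde\nu$ is the Newtonian balayage of $\frac12(\varepsilon_a+\varepsilon_{a'})$ to $K$. That measure charges $a$ but not $a'$, which is impossible for $\tilde\nu$. So $\varepsilon_o$ has no balayage to $A$.
\end{example}

\begin{example}[The energy space does not suffice]\label{ex2}
Fix $e\in\mathbb R^3\setminus\{0\}$. Put $\kappa(x,y)=0$ if $x-y=\pm e$, and $\kappa(x,y)=|x-y|^{-1}$ otherwise. This kernel is l.s.c. Its measures of finite energy and their potentials are the Newtonian ones, so \eqref{dom} holds for all $\nu\in\E$.

Yet $\kappa$ has no Green representation. Given a null set $N_0$, choose $y$ with $y,y+e\notin N_0$. Let $\mu$ be the uniform probability measure on a small sphere centered at $y$. Then \eqref{dom} fails for $\nu=\varepsilon_y$ at the point $y+e$.
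\end{example}

\begin{example}[Second countability cannot be omitted]
Let $X$ be the one-point compactification of an uncountable discrete set. Put $\kappa(x,x)=2$ for isolated $x$, and $\kappa=1$ at all other pairs. Then $U^\mu(x)=\mu(X)+\mu(\{x\})$ at isolated points, and $U^\mu(\infty)=\mu(X)$.

Let $U^\mu\leqslant U^\nu$ $\mu$-a.e. If $\mu(X)>\nu(X)$, then every atom of $\mu$ is isolated and has smaller mass for $\mu$ than for $\nu$. This is absurd, since $\mu$ is purely atomic. So $\mu(X)\leqslant\nu(X)$, and $U^\mu\leqslant U^\nu$ everywhere. Thus the domination principle holds.

However, $\|\varepsilon_x-\varepsilon_y\|^2=2$ for distinct isolated $x,y$. Hence $\E$ cannot be embedded isometrically in a separable space $\F_e$, and there is no Green representation.
\end{example}

\end{document}
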